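\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tree}{\textsc{Tree}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Share}{\textsc{Share}}
\newcommand{\Local}{\textsc{Local}}

\title{Stochastic Connectivity Testing\\ with Approximation Ratio $O(m^{\varepsilon})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stochastic Connectivity Testing, the graphic case of the Matroid Basis Testing problem considered by Hellerstein, Plank, and Schewior (SODA 2026). Each of the $m$ edges of a known graph is up independently with probability $p_e$ and can be tested at cost $c_e$. The task is to decide, at minimum expected cost, whether the up edges connect all vertices. To our knowledge, the best published approximation ratio is the generic bound $m$.

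For every fixed $\varepsilon>0$, we give an $O(m^\varepsilon)$-approximation that runs in expected polynomial time, for arbitrary costs and probabilities. It interweaves a search for a spanning tree with a search for a failed cut, in which polynomially many cuts share the cost of their tests. We complement this by showing that, for general matroids given by an oracle, polynomial-time algorithms have ratio $\Omega(m/\log^2 m)$.
\end{abstract}

\section{Introduction}

In the \emph{Stochastic Connectivity Testing} (SCT) problem, one has to find out whether an unreliable network is still in one piece. We are given a connected multigraph $G=(V,E)$ with $n\geq2$ vertices and $m$ edges. Each edge $e$ is \emph{up} independently with known probability $p_e\in(0,1)$ and \emph{down} otherwise. Its status is revealed by a test of known cost $c_e>0$. A strategy tests edges one by one until it has found a spanning tree of up edges or a cut of down edges. We want to execute, efficiently, a strategy whose expected cost is close to that of an optimal adaptive strategy.

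SCT is the graphic case of \emph{Matroid Basis Testing} (MBT), which asks whether the up elements of a matroid contain a basis. For uniform matroids, MBT is the evaluation of a $k$-of-$n$ function and can be solved exactly~\cite{BenDov}. For partition matroids with unit costs, Hellerstein, Plank, and Schewior~\cite{HPS} recently obtained a constant-factor approximation. For graphic matroids, we know of no published guarantee better than the factor $m$ that testing by increasing cost achieves for every Boolean function~\cite{KKM}.

In this work, we show that no polynomial loss is inherent in SCT: ratio $O(m^\varepsilon)$ is achievable for every fixed $\varepsilon>0$. We also show that the factor $m$ is nearly optimal for general matroids in the oracle model. We do not obtain a constant or polylogarithmic ratio for SCT, and the exponent of our running time is $2^{O(1/\varepsilon)}$.

\paragraph*{Our Contribution.}
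We take the idea of interweaving two searches from the approach of Plank and Schewior~\cite{PS} to Stochastic Score Classification. They interweave simple ratio rules, each suited to one kind of certificate. Our search for a cut resembles their analysis in having two phases, the first of which produces a sub-instance that a simple rule can finish.

For SCT, a spanning tree is best sought by Kruskal's algorithm with weights $c_e/p_e$. The same ratio gives the right order for checking whether one \emph{given} cut is down. The difficulty is to decide which cuts to check.

One could rate each cut by its cost per unit of success probability. This is too pessimistic. On a long cycle with unit costs whose edges are down with probability $q$, every cut has rating at least $1/q^2$. Yet testing $O(1/q)$ edges succeeds with constant probability, because the cuts share their edges. One could instead add up the probabilities of all cuts. This is too optimistic: on a cycle of length $N\gg1/q$, it suggests a cost of about $1/(Nq^2)$ per success.

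We therefore interweave one ratio rule \emph{per cut} and let each rule advance as far as the cuts through its next edge can jointly pay for. A packing constraint prevents overcounting. In phase~1, these rules produce a sub-instance in which each relevant down cut has probability at least $1/2$ of being down. In phase~2, such cuts are tested outright. Three further steps make this work:
\begin{itemize}
\item An optimal strategy may rely on very unlikely cuts, of which there can be exponentially many. By running perturbed copies of it, we show that polynomially many \emph{light} cuts suffice.
\item We repeatedly discard cuts whose rule would get stuck. We prove that some cuts survive whenever a good strategy exists, even one that exploits rare coincidences.
\item The two-phase procedure is cheap per component it splits off, but it may split off many. We show how to run it near one random vertex and pay for only one.
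\end{itemize}

\paragraph*{Further Previous Work.}
SCT is a Stochastic Boolean Function Evaluation problem; see the survey of \"Unl\"uyurt~\cite{Unl}. If $G$ is a path with parallel edges, it amounts to evaluating a read-once CNF formula, which can be done optimally~\cite{BU}. Even there, non-adaptive strategies can lose a factor $m^{1-\varepsilon}$ up to logarithms~\cite{HKLW}, so our algorithm has to be adaptive. Related but different problems are $s$--$t$ connectivity testing~\cite{Fu}, identifying a minimum spanning tree under random binary weights~\cite{DHKS}, and certification under correlations~\cite{GMS}.

We borrow several techniques. Interweaving searches for the two kinds of certificates is also used in~\cite{AHKU,HPS}, and our doubling analysis follows~\cite{INZ,GGN}. Karger used near-minimum cuts to estimate network reliability~\cite{Karger99} and described such cuts by a few edges of a tree~\cite{Karger00}. Our sharing rule is related to the influence-per-cost rule of Blanc, Lange, and Tan~\cite{BLT}. Our packings are a version of spread measures~\cite{FKNP}, and the high-moment estimate in Lemma~\ref{lem:core} follows the pattern of~\cite{JOR}. Combining important cuts with random sampling is an idea from parameterized algorithms~\cite{MR}.

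\paragraph*{Overview of the Paper.}
Section~\ref{sec:prelim} collects notation and known tools. Section~\ref{sec:alg} contains the approximation algorithm and Section~\ref{sec:lower} the lower bound for general matroids. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We discard loops. A \emph{cut} is an edge set $\delta(S)$ with $\emptyset\neq S\subsetneq V$. Let $q_e:=1-p_e$, and call $\omega_e:=-\ln q_e\geq p_e$ the \emph{weight} of $e$. For $A\subseteq E$, we write $c(A)$, $p(A)$, and $\omega(A)$ for sums over $A$. We write $q(A):=\exp(-\omega(A))$ for the probability that $A$ is \emph{down}, that is, that all its edges are. Let $\nu(A)$ be the number of components of $G-A$ minus one. The cuts contained in $A$, together with $\emptyset$, form a vector space of dimension $\nu(A)$ over $\mathrm{GF}(2)$.

Strategies may be randomized. Those used as subroutines or for comparison may stop before or after connectivity is determined. A strategy has \emph{budget} $B$ if it never pays more than $B$. The random cost of an optimal strategy is $c(\OPT)$. After some tests, the remaining \emph{sub-instance} arises by contracting the known up edges and deleting the known down edges.

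At any moment, $X$ denotes the set of tested edges. A set $A$ is \emph{alive} if no edge of $A\cap X$ is up. Let $M_A:=1/q(A\cap X)$ if $A$ is alive and $M_A:=0$ otherwise. For fixed $A$ and any stopping time,
\begin{equation}\label{eq:mart}
\Pr[A\text{ is down}\mid\text{history}]=q(A)\,M_A,\qquad\text{and hence}\qquad \E[M_A]=1 .
\end{equation}

It is convenient to give each edge $e$ a \emph{clock}, an independent Poisson process of rate $\omega_e$, such that $e$ is up if and only if the clock has a point in $[0,1]$. After testing $e$, a strategy can sample these points from their conditional distribution. Later points can be sampled for free. In particular, for $t\leq1$ a strategy can simulate the \emph{$t$-instance}, in which $e$ is up if and only if its clock has a point in $[0,t]$. We treat logarithms, exponentials, and such sampling as exact operations. The linear programs that we solve have rational data.

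The algorithm $\Tree(B)$ considers the edges with $c_e/p_e\leq8B$ in increasing order of this ratio. It tests each one whose endpoints are not yet joined by known up edges. It stops early if the ratios of the up edges it has found sum to more than $8B$.

\begin{lemma}\label{lem:tree}
The expected cost of $\Tree(B)$ is at most $16B$. If some strategy with budget $B$ finds an up spanning tree with probability $\pi$, then $\Tree(B)$ does so with probability at least $\pi-1/8$.
\end{lemma}
\begin{proof}
The expected cost of any strategy equals the expected sum of $c_e/p_e$ over the up edges it finds. This gives the first claim. By Markov's inequality, it also shows that an up spanning tree of total ratio at most $8B$ exists with probability at least $\pi-1/8$. In that event, $\Tree(B)$ completes Kruskal's algorithm on the up edges.
\end{proof}

We also use two known results. The first is the fractional tree-packing theorem of Tutte and Nash-Williams.

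\begin{lemma}[see \cite{GM,Karger00}]\label{lem:pack}
Suppose that every cut has capacity at least $\lambda>0$ under edge capacities $u$. Then one can compute in polynomial time a distribution on polynomially many spanning trees under which each edge $e$ appears with probability at most $2u_e/\lambda$.
\end{lemma}

The second is the bound on the number of important cuts.

\begin{lemma}[{see \cite[Section 8.2]{Cygan}}]\label{lem:imp}
Let $a$ be a vertex of a multigraph, $Z$ a vertex set with $a\notin Z$, and $b\in\mathbb{N}$. Consider the vertex sets that contain $a$, avoid $Z$, and have at most $b$ boundary edges. There are at most $4^b$ such sets with the property that every connected such set is contained in one of them.
\end{lemma}

\section{An $O(m^\varepsilon)$-Approximation for SCT}\label{sec:alg}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, there is a randomized algorithm for SCT that runs in expected polynomial time, always finds a correct certificate, and has expected cost $O(m^\varepsilon)\cdot\E[c(\OPT)]$.
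\end{theorem}

We prove the ratio $O(m^{20\varepsilon})$, assuming that $J:=1/\varepsilon$ is an integer and at least $20$. Since ratio $m$ is known~\cite{KKM}, we may assume that $m$ is sufficiently large in terms of $\varepsilon$. Let
\[
\Lambda:=\ln m,\qquad Q:=\lceil m^\varepsilon\rceil,\qquad \kappa:=2^{J+6},\qquad W:=\kappa\Lambda,\qquad r:=4\kappa J .
\]
These values stay fixed when we pass to sub-instances. We write $x\lesssim y$ if $x\leq(\log m)^{O(1)}\,y$, where hidden constants depend only on $\varepsilon$.

Most of the work goes into the following counterpart of $\Tree(B)$.

\begin{lemma}\label{lem:cut}
There is a randomized polynomial-time algorithm $\Cut(B)$ that, on any sub-instance, does one of the following.
\begin{enumerate}
\item[(a)] Without testing, it correctly reports that no strategy with budget $B$ finds a down cut with probability at least $1/8$.
\item[(b)] It performs tests that find a down cut with some probability $\pi\geq m^{-O(1)}$, at expected cost at most $Q^{20}B\pi$.
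\end{enumerate}
\end{lemma}

Fix $B$, and let $G$ denote the current sub-instance. Define
\[
B^+:=Q^{18}B,\qquad R:=QB^+,\qquad u_e:=\omega_e+\Lambda c_e/B^+ .
\]
We call $u_e$ the \emph{capacity} of $e$. A cut $C$ is \emph{light} if $u(C)\leq W$. In that case $q(C)\geq\exp(-W)$ and $c(C)\leq\kappa B^+$.

\subsection{Light Cuts Suffice}

We first replace an arbitrary successful strategy by one that finds light cuts, possibly many at once. The new strategy is used only in the analysis.

\begin{lemma}\label{lem:light}
Suppose that a strategy with budget $B$ finds a down cut with probability at least $1/8$. Then, for some $k\geq1/m$, there is a strategy with budget $B^+k$ that outputs pairwise disjoint vertex sets, at least $k$ of them in expectation, whose boundaries are light cuts that it has found to be down.
\end{lemma}
\begin{proof}
A \emph{$(t,b,k)$-strategy} is a strategy with budget $b$ for the $t$-instance that outputs a set $D$ of edges found to be down, with $\E[\nu(D)]=k$. We are given a $(t_0,b_0,k_0)$-strategy with $t_0=1$, $b_0=B$, and $k_0\geq1/8$.

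Given a $(t_j,b_j,k_j)$-strategy with $j\leq J$, let $\Delta_j:=2^{j-J-2}$, $t_{j+1}:=t_j-\Delta_j$, and $b_{j+1}:=Qb_j$. Run $Q$ copies of the strategy on the same $t_{j+1}$-instance. Copy $i$ draws its own set $\Gamma_i$, containing each $e$ independently with probability $1-q_e^{\Delta_j}$, and treats these edges as up. It thus sees a $t_j$-instance. Let $D_i$ be its output, $D:=D_1\cup\dots\cup D_Q$, and $k_{j+1}:=\E[\nu(D)]$. If $k_{j+1}\geq Qk_j/2$, we continue with this new strategy.

We cannot continue for all $j\leq J$, as this would give $k_{J+1}\geq(Q/2)^{J+1}/8>m$. Fix the first $j$ with $k_{j+1}<Qk_j/2$. Then
\begin{equation}\label{eq:bk}
k_j\geq1/8,\qquad b_j/k_j\leq2^{J+3}B,\qquad 1-t_{j+1}<2\Delta_j .
\end{equation}

Imagine a further copy $Q+1$. Let $Z_i$ be the space of cuts contained in $D_i$, and let $Z:=Z_1+\dots+Z_Q$. The $Z_i$ are exchangeable and dimension is submodular, so
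\[
\E[\dim(Z+Z_{Q+1})-\dim Z]\leq\E[\dim Z]/Q\leq k_{j+1}/Q<k_j/2 .
\]
Hence $\E[\dim(Z\cap Z_{Q+1})]>k_j/2$. Every cut in this intersection lies in $D\setminus\Gamma_{Q+1}$, and $\Gamma_{Q+1}$ is independent of $D$.

For $y\in[0,\Delta_j]$, let $\Gamma^y$ contain each $e$ with probability $1-q_e^y$, independently of everything else, and let $\varphi(y):=\E[\nu(D\setminus\Gamma^y)]$. The function $\varphi$ is non-increasing, with $\varphi(0)<Qk_j/2$ and $\varphi(\Delta_j)>k_j/2$. By the mean value theorem applied to $\ln\varphi$, some $y$ satisfies
\[
-\varphi'(y)\leq\varphi(y)\ln Q/\Delta_j .
\]
An edge $e$ enters $\Gamma^y$ at rate $\omega_e$. Therefore $-\varphi'(y)$ is the expected weight of the edges that join different components of $G-(D\setminus\Gamma^y)$.

Consider these components, other than $V$ itself. In expectation, there are at least $\varphi(y)$ of them. At most $\varphi(y)/4$ have boundary weight above $w:=8\ln Q/\Delta_j$. Since $c(D)\leq Qb_j$, at most $k_j/8\leq\varphi(y)/4$ have boundary cost above $16Qb_j/k_j$. At least $k_j/4$ components remain in expectation. Their boundaries are light, because $w\leq2^{J+5}\Lambda$ and $16Qb_j/k_j\leq B^+$ by~\eqref{eq:bk}.

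Finally, simulate all this in the true instance, and output those remaining components whose boundary is truly down. The simulation does not depend on clock points in $(t_{j+1},1]$. So each remaining component is output with probability at least $\exp(-2\Delta_jw)=Q^{-16}$. The lemma follows with $k:=k_j/(4Q^{16})\geq1/m$, since $Qb_j\leq2^{J+5}Q^{17}Bk\leq B^+k$.
\end{proof}

\subsection{Interweaving the Cuts}\label{sec:share}

Fix a spanning tree $T$ of $G$. Let $\cF$ be the family of light cuts that contain at most $r$ edges of $T$. A cut is determined by its edges in $T$, so $\cF$ can be listed in polynomial time.

We represent these cuts as points of a grid. List the vertices as $v_0,\dots,v_{n-1}$ in a depth-first preorder of $T$. For an edge $e=v_av_b$ with $a<b$, let $I_e:=\{a+1,\dots,b\}$. If $\delta(S)\in\cF$, then at most $d:=2r$ indices $i$ have exactly one of $v_{i-1},v_i$ in $S$, because the tree paths between consecutive vertices use each tree edge at most twice. Sort these indices and pad them with zeros. This identifies the cut with a point of $\{0,\dots,N-1\}^d$, where $N$ is the power of two with $n\leq N<2n$.

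For any grid point $g$, let $C(g)$ be the set of edges $e$ such that an odd number of coordinates of $g$ lie in $I_e$. The point of a cut $C\in\cF$ satisfies $C(g)=C$. A \emph{box} $\beta$ is a product of $d$ dyadic intervals, and its \emph{kernel} is $K(\beta):=\bigcap_{g\in\beta}C(g)$. There are polynomially many boxes, and each point lies in $(1+\log_2N)^d\lesssim1$ of them.

The next lemma says that, up to small weight, kernels meet a given set in only a few ways.

\begin{lemma}\label{lem:bracket}
Let $F\subseteq E$ with $\omega(F)\leq W^2$.
\begin{enumerate}
\item[(a)] The boxes can be partitioned into $\lesssim1$ classes, each with a set $L\subseteq F$, such that all $\beta$ in the class satisfy $L\subseteq K(\beta)$ and $\omega((K(\beta)\cap F)\setminus L)\leq1$.
\item[(b)] The grid can be partitioned into $\lesssim1$ boxes $\beta$ such that all $g\in\beta$ satisfy $\omega((C(g)\cap F)\setminus K(\beta))\leq1$.
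\end{enumerate}
\end{lemma}
\begin{proof}
An edge $e$ \emph{splits} an interval that has points both inside and outside $I_e$. Starting from $\{0,\dots,N-1\}$, halve any interval as long as the edges of $F$ that split it have weight above $1/(2d)$. Call the final intervals \emph{cells}. An edge splits at most two dyadic intervals of each length, so there are at most $1+4d\,\omega(F)\log_2N\lesssim1$ cells.

For (a), classify a box by the $2d$ cells that contain the endpoints of its sides. An edge $e$ lies in $K(\beta)$ if and only if each side is inside $I_e$ or disjoint from it, and an odd number are inside. If $e$ splits none of the $2d$ cells, this depends only on the class. Let $L$ consist of those edges of $F$ that split none of these cells and lie in the kernels. The edges of $F$ that split one of the cells have weight at most $1$.

For (b), take all products of $d$ cells and argue in the same way.
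\end{proof}

We will use these bounds through the fact that $q(A)\geq1/3$ whenever $\omega(A)\leq1$.

A \emph{packing} is a function $\mu:\cF\to\mathbb{R}_{\geq0}$ with $\mu(\beta):=\sum_{C\in\beta}\mu(C)\leq q(K(\beta))$ for every box $\beta$. The whole grid is a box, so a packing has total mass at most $1$. For intuition, the distribution of any randomly selected down cut is a packing. For $\cC\subseteq\cF$, $e\in E$, and $A\subseteq E$, let
\[
\val_\cC(e,A):=\max\Big\{\sum_{C}\frac{\mu(C)}{q(C\cap A)}\;:\;\mu\text{ is a packing supported on }\{C\in\cC:e\in C\}\Big\}.
\]
This linear program has polynomial size, and its value is non-decreasing in $A$. It estimates the probability that $e$ lies in a down cut of $\cC$, given that $A$ is down. We call $e$ \emph{affordable given $A$} if
\[
c_e/p_e\leq R\cdot\val_\cC(e,A).
\]

The \emph{closure} $\cl_\cC(C)$ of a cut $C$ is obtained from $A=\emptyset$ by adding edges of $C$ that are affordable given $A$, for as long as possible. The cut is \emph{stuck} if $p(C\setminus\cl_\cC(C))\geq1/2$. Starting from $\cC=\cF$, remove stuck cuts one at a time, recomputing closures after each removal. The family that remains is the \emph{core} of $T$.

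\begin{lemma}\label{lem:core}
Suppose that every cut has capacity above $\ln Q$, and that a strategy with budget $B$ finds a down cut with probability at least $1/8$. Then some tree in the distribution of Lemma~\ref{lem:pack} has a nonempty core.
\end{lemma}
\begin{proof}
Take $k$ and the strategy from Lemma~\ref{lem:light}. In expectation, a light cut contains at most $2W/\ln Q\leq r/2$ edges of a random tree. So, for some tree $T$, the strategy outputs in expectation at least $k/2$ sets with boundary in $\cF$. Suppose that the core of $T$ is empty.

Let $C_1,C_2,\dots$ be the cuts in order of removal. Let $\cC_i:=\{C_j:j\geq i\}$, $A_i:=\cl_{\cC_i}(C_i)$, and $\theta_e:=c_e/(Rp_e)$. Then
\begin{equation}\label{eq:stuck}
p(C_i\setminus A_i)\geq1/2,\qquad\text{and}\qquad \val_{\cC_i}(e,A_i)<\theta_e\ \text{ for all }e\in C_i\setminus A_i .
\end{equation}
Call an index $i$ \emph{fresh} at a given moment if $p((C_i\cap X)\setminus A_i)<1/2$. Let $\mathcal{I}_e:=\{i:e\in C_i\setminus A_i\}$. Let $\mathcal{E}_e$ be the event that $e$ is tested and that, just before this test, some $i\in\mathcal{I}_e$ is fresh and has $C_i$ down.

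If the strategy tests all of $C_i$, then the edges of $C_i\setminus A_i$ that it tests while $i$ is fresh have total $p$-value at least $1/2$. Each edge borders at most two output sets. Hence
\begin{equation}\label{eq:charge}
k/4\leq2\sum_ep_e\Pr[\mathcal{E}_e].
\end{equation}
We fix $e$ and bound $\Pr[\mathcal{E}_e]$ in three steps.

\emph{Covering by boxes.} Go through $i\in\mathcal{I}_e$ in decreasing order, starting from $\mu=0$. Make $\mu(C_i)$ as large as possible subject to $\mu$ remaining a packing. Afterwards some box $\beta_i\ni C_i$ is tight:
\begin{equation}\label{eq:tight}
q(K(\beta_i))=\sum_{j\geq i,\ C_j\in\beta_i}\mu(C_j).
\end{equation}
Let $\mathcal{B}$ be the set of boxes that arise as some $\beta_i$. Call $\beta\in\mathcal{B}$ fresh if $\beta=\beta_i$ for a fresh $i\in\mathcal{I}_e$. Define
\[
Z:=\sum_{\beta\in\mathcal{B}\text{ fresh}}q(K(\beta))\,M_{K(\beta)},
\]
evaluated just before $e$ is tested, or at the end if it never is. Since $K(\beta_i)\subseteq C_i$, Equation~\eqref{eq:mart} gives $\Pr[\mathcal{E}_e]\leq\E[Z\cdot\mathbf{1}[e\text{ is tested}]]$.

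\emph{A deterministic estimate.} For $\beta\in\mathcal{B}$ and $F\subseteq E$, let
\[
h(\beta,F):=\max_{i\in\mathcal{I}_e:\ \beta_i=\beta}\ \frac{2}{q(A_i\cap K(\beta)\cap F)} .
\]
We claim that there is a number $\Phi\lesssim1$ such that
\begin{equation}\label{eq:sum}
\sum_{\beta\in\mathcal{B}}q(K(\beta))\,h(\beta,F)\leq\Phi\,\theta_e\qquad\text{whenever }\omega(F)\leq W^2 .
\end{equation}
It suffices to bound the sum over one class of Lemma~\ref{lem:bracket}(a), with set $L$. Let $y_i$ be the sum of $\mu(C_j)$ over all $j\geq i$ with $L\subseteq C_j$. The restriction of $\mu$ to $\cC_i$ is feasible for $\val_{\cC_i}(e,A_i)$. So~\eqref{eq:stuck} yields $y_i/q(A_i\cap L)<\theta_e$ for $i\in\mathcal{I}_e$.

Let $\beta$ be in the class, and let $i(\beta)$ attain the maximum in $h(\beta,F)$. All cuts in $\beta$ contain $L$, so~\eqref{eq:tight} gives $y_{i(\beta)}\geq q(K(\beta))\geq\exp(-W)$. Moreover,
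\[
h(\beta,F)\leq6/q(A_{i(\beta)}\cap L)\leq6\theta_e/y_{i(\beta)} .
\]
We now use~\eqref{eq:tight} again, the inequality $y_{i(\beta)}\geq y_j$ for $j\geq i(\beta)$, and the fact that each cut lies in $\lesssim1$ boxes. Summing over the class,
\[
\sum_{\beta}\frac{q(K(\beta))}{y_{i(\beta)}}\lesssim\sum_{j:\,L\subseteq C_j}\frac{\mu(C_j)}{\max\{y_j,\exp(-W)\}}\leq\int_0^1\frac{dy}{\max\{y,\exp(-W)\}}=1+W .
\]
This proves~\eqref{eq:sum}.

\emph{A high moment.} If $\beta$ is fresh, then for every $F$,
\[
M_{K(\beta)}\,M_F=\frac{M_{K(\beta)\cup F}}{q(K(\beta)\cap F\cap X)}\leq h(\beta,F)\,M_{K(\beta)\cup F}.
\]
Indeed, for a fresh $i$ with $\beta_i=\beta$, the tested edges of $K(\beta)\setminus A_i$ have $p$-value below $1/2$ and thus $q$-value above $1/2$.

Let $\ell:=\lceil2\Lambda\rceil$. Expand $Z^\ell$ as a sum over sequences $\beta^1,\dots,\beta^\ell\in\mathcal{B}$, and let $F_j:=K(\beta^1)\cup\dots\cup K(\beta^j)$, with $F_0=\emptyset$. Apply the last inequality $\ell$ times and use $\E[M_{F_\ell}]=1$. This gives
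\[
\E[Z^\ell]\leq\sum_{\beta^1,\dots,\beta^\ell}\ \prod_{j=1}^{\ell}q(K(\beta^j))\,h(\beta^j,F_{j-1})\leq(\Phi\theta_e)^\ell .
\]
In the second step we sum over $\beta^\ell,\dots,\beta^1$ in this order, using~\eqref{eq:sum} and $\omega(F_j)\leq\ell W\leq W^2$.

Let $x_e$ be the probability that $e$ is tested. By H\"older's inequality,
\[
\Pr[\mathcal{E}_e]\leq\Phi\theta_e\,x_e^{1-1/\ell}\leq3\Phi\theta_e\,(x_e+m^{-2}).
\]
Only edges of light cuts contribute to~\eqref{eq:charge}, and they cost at most $\kappa B^+$. Therefore
\[
\frac k4\leq\frac{6\Phi}{R}\Big(B^+k+\frac{\kappa B^+}{m}\Big)\lesssim\frac kQ ,
\]
which is a contradiction for large $m$.
\end{proof}

Now let $\cC$ be a nonempty core. The strategy $\Share$ works in two phases.
\begin{description}
\item[Phase 1.] While some alive $C\in\cC$ has an untested edge that is affordable given $C\cap X$, test that edge.
\item[Phase 2.] While some alive $C\in\cC$ has $0<p(C\setminus X)<1/2$, test all of $C\setminus X$.
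\end{description}
Let $Y$ be the union of the down cuts in $\cC$. Choosing a basis among these cuts shows that at most $\nu(Y)$ of them cover $Y$. Hence
\begin{equation}\label{eq:Y}
u(Y)\leq W\nu(Y)\qquad\text{and}\qquad|T\cap Y|\leq r\,\nu(Y).
\end{equation}
Also, $\E[\nu(Y)]\geq\exp(-W)$.

\begin{lemma}\label{lem:share}
$\Share$ determines $Y$, and its expected cost is $\lesssim R\cdot\E[\nu(Y)]$.
\end{lemma}
\begin{proof}
Let $C\in\cC$ be down. By monotonicity of $\val$, phase~1 tests all of $\cl_\cC(C)$. Since $C$ is not stuck, phase~2 tests the rest. So $Y$ is the union of the fully tested down cuts of $\cC$.

An iteration of phase~2 costs at most $\kappa B^+$ and finds a down cut with probability above $1/2$. Each cut found contains a previously untested edge, so these cuts are linearly independent. Thus phase~2 costs at most $2\kappa B^+\E[\nu(Y)]$ in expectation.

For phase~1, we first show that every packing $\mu$ supported on a family $\cA$ satisfies
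\begin{equation}\label{eq:second}
\mu(\cA)\lesssim\Pr[\text{some cut of }\cA\text{ is down}].
\end{equation}
The random variable $\sum_C\mu(C)\mathbf{1}[C\text{ is down}]/q(C)$ has mean $\mu(\cA)$. Its second moment is $\sum_C\mu(C)\sum_{C'}\mu(C')/q(C\cap C')$. By Lemma~\ref{lem:bracket}(b) with $F=C$, the inner sum is at most $\sum_\beta3\mu(\beta)/q(K(\beta)\cap C)\lesssim1$. The Cauchy--Schwarz inequality gives~\eqref{eq:second}.

Fix an edge $e$ and a subset $A$ of a light cut. Let $\mu$ attain $\val_\cC(e,A)$, and take the boxes of Lemma~\ref{lem:bracket}(b) for $F=A$. Let $\cA_\beta$ be the family of cuts of $\cC$ that lie in $\beta$ and contain $e$. By~\eqref{eq:second},
\[
\val_\cC(e,A)\leq\sum_\beta\frac{3\mu(\beta)}{q(K(\beta)\cap A)}\lesssim\sum_\beta\frac{\Pr[\text{some cut of }\cA_\beta\text{ is down}]}{q(K(\beta)\cap A)}\lesssim\Pr[e\in Y\mid A\text{ is down}].
\]
The last step holds because all cuts of $\cA_\beta$ contain $K(\beta)\cap A$. Each fraction is thus the probability of an increasing event, conditioned on a subset of $A$ being down.

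Order the cuts of $\cC$ that contain $e$, and let $\pi(C')$ be the probability that $C'$ is the first one that is down. Then $\sum_{C'}\pi(C')=\Pr[e\in Y]$. Conditioning on further edges being down only makes it less likely that no earlier cut is down. Therefore
\begin{equation}\label{eq:first}
\val_\cC(e,A)\lesssim\Pr[e\in Y\mid A\text{ is down}]\leq\sum_{C'}\frac{\pi(C')}{q(C'\cap A)} .
\end{equation}

Suppose that phase~1 tests $e$ on behalf of an alive cut $C$, and let $A=C\cap X$ at that moment. For each $C'$, take the boxes of Lemma~\ref{lem:bracket}(b) for $F=C'$. The box $\beta$ containing $C$ has $K(\beta)\cap C'\subseteq C$, so this set is alive. It follows that
\[
1/q(C'\cap A)\leq3\sum_\beta M_{K(\beta)\cap C'} .
\]
The sets on the right do not depend on the history. By~\eqref{eq:mart}, the right side has expectation $\lesssim1$ at the time $e$ is tested or phase~1 ends, whichever is first. Since $e$ is affordable when tested, \eqref{eq:first} yields
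\[
c_e\Pr[\text{phase 1 tests }e]\lesssim R\,p_e\Pr[e\in Y].
\]
Summing over $e$ and using $p(Y)\leq u(Y)\leq W\nu(Y)$ completes the proof.
\end{proof}

\subsection{Paying for a Single Cut}

If $\E[\nu(Y)]$ is large, $\Share$ is too expensive. We will test only the edges near a random vertex and simulate the others. The next lemma ensures that each edge is near few vertices.

Let $H$ be a subgraph of $G$ that contains $T$. A vertex set $S$ is \emph{$s$-eligible} if it is connected in $H$, has $|S|\leq s$, and has $|\delta(S)\cap H|\leq8r$. These sets can be listed in polynomial time.

\begin{lemma}\label{lem:volume}
For every vertex $a$, the union of the $s$-eligible sets containing $a$ has $\lesssim s$ vertices.
\end{lemma}
\begin{proof}
Let $b:=8r$, and let $Z$ contain each vertex other than $a$ independently with probability $1/(2s)$. As $H$ is connected, at most $(m+1)^b$ sets contain $a$ and have at most $b$ boundary edges in $H$. With probability at least $3/4$, all of them that avoid $Z$ have size at most $s':=1+2s\ln(4(m+1)^b)$. In that event, the sets given by Lemma~\ref{lem:imp} cover at most $4^bs'$ vertices.

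A fixed $s$-eligible set containing $a$ avoids $Z$ with probability at least $1/2$. So each vertex of the union is among these at most $4^bs'$ vertices with probability at least $1/4$. The union therefore has size at most $4^{b+1}s'$.
\end{proof}

Let $\eta:=1/\Lambda$ and $W':=72r^2W$. The strategy $\Local$ proceeds as follows.
\begin{enumerate}
\item Sample all clock points in $(1,1+\eta]$. Let $H$ consist of $T$, the edges with such a point, and a set of \emph{extra} edges that contains each $e$ independently with probability $1-\exp(-u_e/W)$.
\item Choose $z\in V$ uniformly. Choose $s\in\{1,2,4,\dots,N\}$ with probability $1/(2s)$, and stop with the remaining probability. Let $E_z$ be the union of $\delta(S)$ over all $s$-eligible $S\ni z$.
\item Simulate $\Share$, reporting an edge as up if its clock has a point in $(\eta,1+\eta]$. For an edge in $E_z$, use its true clock, which requires a test. For any other edge, replace the points in $[0,1]$ by an independent sample. Let $Y$ be the result.
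\item Let $S$ be the component of $z$ in $H-Y$. If $S\neq V$, $|S|\leq s$, and $u(\delta(S))\leq W'$, test the untested edges of $\delta(S)$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Let $k:=\E[\nu(Y)]$. Then $\Local$ has expected cost $\lesssim Rk/n$ and finds a down cut with probability $\gtrsim k/n$.
\end{lemma}
\begin{proof}
Consider the clocks used in step~3, for all edges. Given $H$, $s$, and $z$, their parts in $[0,1]$ are independent Poisson processes. So the joint distribution of these clocks and $H$ does not depend on $(s,z)$. The window $(\eta,1+\eta]$ has length $1$, so the simulated statuses have the original distribution.

\emph{Cost.} Fix $s$. An edge lies in $E_z$ only if $z$ shares an $s$-eligible set with one of its endpoints. By Lemma~\ref{lem:volume}, this holds for $\lesssim s$ choices of $z$. By Lemma~\ref{lem:share}, step~3 thus costs $\lesssim(s/n)Rk$ in expectation.

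Step~4 tests nothing if $Y=\emptyset$. Otherwise, $H-Y$ has at most $r\nu(Y)+1\leq2r\nu(Y)$ components by~\eqref{eq:Y}. So at most $2rs\,\nu(Y)$ choices of $z$ lead to tests, which cost at most $W'B^+/\Lambda=O(B^+)$. Averaging over $s$ gives the first claim.

\emph{Success.} Condition on the simulated statuses, and assume $\nu(Y)\geq1$. By~\eqref{eq:Y}, at least $\nu(Y)/2$ components $U$ of $G-Y$ satisfy $u(\delta(U))\leq8W$ and $|\delta(U)\cap T|\leq8r$. Fix such a $U$. As $Y$ is a union of cuts, no edge inside $U$ belongs to $Y$.

The forest $T[U]$ has at most $8r$ components, which we call \emph{pieces}. \emph{Link} two pieces if some edge between them is up in the simulation, or if the edges between them have capacity at least $W$. Let $S$ be the union of one connected class of linked pieces. Then all of $\delta(S)$ is down in the simulation. Moreover,
\[
u(\delta(S))\leq8W+(8r)^2W\leq W'\qquad\text{and}\qquad\delta(S)\cap T\subseteq\delta(U).
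\]
Fix a spanning tree of the links in this class. The following events are independent:
\begin{itemize}
\item No edge of $\delta(S)$ has a point in $[0,\eta]$. This has probability at least $\exp(-\eta W')=\Omega(1)$.
\item No edge of $\delta(S)$ is extra. This has probability at least $\exp(-W'/W)=\Omega(1)$.
\item For each link of the spanning tree, $H$ contains an edge between its two pieces. An edge that is up in the simulation has a point in $(1,1+\eta]$ with probability at least $\eta$. A set of capacity at least $W$ contains an extra edge with probability above $1/2$. So this event has probability at least $\eta^{8r}$.
\end{itemize}
All three occur with probability $\gtrsim1$. In that case $S$ is connected in $H-Y$ and $\delta(S)\cap H=\delta(S)\cap T\subseteq Y$. So $S$ is a component of $H-Y$.

Independently, with probability at least $1/(4n)$, we have $z\in S$ and $|S|\leq s<2|S|$. Then $S$ is $s$-eligible, so $\delta(S)\subseteq E_z$, and the clocks used on $\delta(S)$ are the true ones. They have no point in $[0,1]$, so step~4 verifies a down cut. These events are disjoint for different $U$, which gives the second claim.
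\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Compute a cut of minimum capacity. If its capacity is at most $\ln Q$, test it. This costs at most $B^+$ and succeeds with probability at least $1/Q$, so (b) holds.

Otherwise, compute the core of each tree in the distribution of Lemma~\ref{lem:pack}. If all cores are empty, report (a), which is correct by Lemma~\ref{lem:core}. If some core is nonempty, run $\Local$ on it. By Lemma~\ref{lem:local}, the success probability $\pi$ satisfies $\pi\gtrsim\exp(-W)/n\geq m^{-O(1)}$. The expected cost is $\lesssim R\pi=Q^{19}B\pi$, and hence at most $Q^{20}B\pi$ for large $m$.
\end{proof}

It remains to interweave the two searches.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_i:=2^i\min_ec_e$. In round $i=0,1,\dots$, call $\Cut(B_i)$ on the current sub-instance repeatedly until it reports (a), and then run $\Tree(B_i)$ once. Stop as soon as a certificate is found.

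At most one call of $\Cut$ succeeds. So, once round $i$ has started, its calls of $\Cut$ cost at most $Q^{20}B_i$ in expectation, and their expected number is polynomial. By Lemma~\ref{lem:tree}, the whole round costs at most $(Q^{20}+16)B_i$ in expectation.

Let $a_i$ be the probability that round $i$ starts. Consider the history $\sigma$ at the moment when $\Cut(B_i)$ reports (a), and let $\rho:=\Pr[c(\OPT)>B_i\mid\sigma]$. The optimal strategy, truncated at cost $B_i$, induces a strategy with budget $B_i$ for the current sub-instance. This strategy finds a certificate with probability at least $1-\rho$, but a down cut with probability below $1/8$. By Lemma~\ref{lem:tree}, $\Tree(B_i)$ then fails with probability at most $1/4+\rho$. Taking expectations,
\[
a_{i+1}\leq a_i/4+\Pr[c(\OPT)>B_i].
\]
The last term vanishes once $B_i\geq c(E)$. So $\Sigma:=\sum_ia_iB_i$ is finite, and the expected running time is polynomial. Multiplying by $B_{i+1}$ and summing gives
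\[
\Sigma\leq B_0+\Sigma/2+4\,\E[c(\OPT)].
\]
As $B_0\leq c(\OPT)$, we get $\Sigma\leq10\,\E[c(\OPT)]$. The approximation ratio is thus at most $10(Q^{20}+16)=O(m^{20\varepsilon})$.
\end{proof}

\section{General Matroids}\label{sec:lower}

Theorem~\ref{thm:main} does not extend to arbitrary matroids. The proof hides a small set from the oracle, a standard technique~\cite{SF}.

\begin{theorem}\label{thm:lower}
Every randomized algorithm for MBT on $m$ elements that makes polynomially many calls to a rank oracle has approximation ratio $\Omega(m/\log^2m)$, even if $c_e=1$ and $p_e=1/2$ for all $e$.
\end{theorem}
\begin{proof}
Let $\ell:=\lceil\ln^2m\rceil$ and $k:=\lfloor m/64\rfloor$, and let $P$ be a uniformly random set of $4\ell$ elements. Consider the matroids with rank functions
\[
f_0(A):=\min\{k,|A|\}\qquad\text{and}\qquad f_P(A):=\min\{k,\ |A\setminus P|+\min\{|A\cap P|,\ell\}\}.
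\]
The instances are their duals, whose oracles are equivalent to $f_0$ and $f_P$. The up elements contain a basis of the dual if and only if the down elements are independent in the original matroid.

For $f_P$, testing $P$ first reveals more than $\ell$ down elements with probability at least $1-\exp(-\ell/2)$. So the optimal expected cost is $O(\ell)$.

For a fixed set $A$, we have $f_P(A)\neq f_0(A)$ only if $|A|\leq k+4\ell\leq m/32$ and $|A\cap P|>\ell$. This has probability at most $2^{4\ell}32^{-\ell}=2^{-\ell}$. Run the algorithm on $f_0$ for $k$ tests, which it cannot avoid. This run is independent of $P$. With probability $1-o(1)$, the two functions agree on all queried sets and on the set of tested elements. In that event, the run on $f_P$ is identical and has found no certificate either. Hence, for some $P$, the expected cost of the algorithm is $\Omega(m)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

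SCT can be approximated within any fixed power of $m$, while MBT for oracle matroids is nearly as hard to approximate as possible. The main question left is whether SCT admits a polylogarithmic or constant ratio. Our polynomial losses arise only in the reduction to light cuts and in the treatment of a minimum cut. Once a tree is fixed, the arguments lose only a power of $\log m$, although its exponent depends on $\varepsilon$.

Another direction is $s$--$t$ connectivity testing. Our proofs use that the boundary of \emph{any} component is a certificate, so they do not apply there. It would also be interesting to know which other explicitly represented matroids, such as laminar or cographic ones, allow similar guarantees.

\end{document}
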